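\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Dense hypergraphs of nearly minimal positive discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Erd\H{o}s and Spencer and of Bollob\'as and Scott, an $r$-uniform hypergraph with $n$ vertices and fixed density in $(0,1)$ has a vertex subset whose number of edges differs by $\Omega(n^{(r+1)/2})$ from what the density predicts. We consider whether one can insist that the difference be a surplus. R\"aty and Tomon proved the corresponding statement for sparse hypergraphs, leaving the dense case open.

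We show that the answer is negative for every $r\ge5$ and at every fixed density: there are hypergraphs in which no subset has a surplus of more than $n^{r/2+\delta_r+o(1)}$ edges, where $\delta_r=\min\{4/9,6/r\}$. In particular, the hypergraph analogue of Verstra\"ete's conjecture fails in all these uniformities. A surplus of order $n^{r/2}$ is unavoidable, so our exponent is best possible up to the term $\delta_r$, which tends to zero as $r$ grows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The discrepancy of a hypergraph measures how unevenly its edges are spread. Let $H$ be an $r$-uniform hypergraph, or {\em $r$-graph}, with $n$ vertices and density $p=e(H)/\binom nr$, and write $e(U)$ for the number of edges inside a vertex subset $U$. The {\em positive} and {\em negative discrepancy} of $H$ are
\begin{align*}
\disc^+(H)=\max_U\left(e(U)-p\binom{|U|}r\right),\qquad
\disc^-(H)=\max_U\left(p\binom{|U|}r-e(U)\right),
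\end{align*}
and the {\em discrepancy} $\disc(H)$ is the larger of the two. Its least possible order of magnitude is well understood. The following was proved by Erd\H{o}s and Spencer~\cite{ErSp72} for $p=\frac12$, by Erd\H{o}s, Goldberg, Pach and Spencer~\cite{EGPS88} for graphs, by Bollob\'as and Scott~\cite{BoSc06} for $p\ge1/n$, and by R\"aty and Tomon~\cite{RaTo} in general.

\begin{theorem}[\cite{BoSc06,EGPS88,ErSp72,RaTo}]
\label{thm:twosided}
If $H$ is an $r$-graph with $n$ vertices, density $p\le\frac12$ and average degree $d\ge1$, then $\disc(H)=\Omega_r(\sqrt d\,n)=\Omega_r(\sqrt p\,n^{(r+1)/2})$.
\end{theorem}

Random hypergraphs show that this is sharp. However, the theorem gives no control over the sign of the deviation, and it is this that concerns us here.

\subsection{The one-sided problem}

Whenever $p\binom nr$ is an integer, let $f_r(n,p)$ be the minimum of $\disc^+(H)$ over all $r$-graphs with $n$ vertices and density $p$. Complementation exchanges $\disc^+$ and $\disc^-$, so there is no need for a second function.

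For graphs, the balanced complete bipartite graph has positive discrepancy only $O(n)$. Verstra\"ete conjectured that Theorem~\ref{thm:twosided} nevertheless holds for $\disc^+$ when $r=2$ and $p\le\frac12-\eps$; see~\cite[Conjecture~1.1]{RST}. R\"aty, Sudakov and Tomon~\cite{RST} proved this for $d\le n^{2/3}$ and showed that it fails for denser graphs, the counterexamples being strongly regular. R\"aty and Tomon then extended the positive part to all uniformities.

\begin{theorem}[\cite{RaTo}]
\label{thm:sparse}
If $H$ is an $r$-graph with $n$ vertices and average degree $1\le d<n^{2/3}$, then $\disc^+(H)=\Omega_r(\sqrt d\,n)$.
\end{theorem}

The average degree of an $r$-graph can be of order $n^{r-1}$, so this leaves a wide range open. For $r\ge3$ and fixed $p<\frac12$, we know of no earlier upper bound on $f_r(n,p)$ of smaller order than the $n^{(r+1)/2}$ given by the random hypergraph. The same is true at $p=\frac12$ for odd $r$. Our main result shows that, for large $r$, the truth is smaller by almost a factor of $\sqrt n$.

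\begin{theorem}
\label{thm:main}
\mbox{}
\begin{enumerate}
\item\label{main,a} For every $r\ge2$ and every $p$,
\begin{align*}
f_r(n,p)\ge \frac1{2\cdot6^r}\sqrt{p(1-p)\binom nr}.
\end{align*}
\item\label{main,b} Let $r\ge5$ and $\delta_r=\min\{4/9,6/r\}$. There is a constant $C=C(r)$ such that, for large enough $n$ and every $p$,
\begin{align*}
f_r(n,p)\le n^{r/2+\delta_r}(\ln n)^C.
\end{align*}
\end{enumerate}
\end{theorem}

Part~\ref{main,a} is a routine consequence of hypercontractivity, and we include it for comparison. Part~\ref{main,b} is proved with a weighted random construction.

\subsection{Exponents and bound comparisons}

For fixed $p\in(0,1)$, the two parts of Theorem~\ref{thm:main} together say that
\begin{align*}
f_r(n,p)=n^{r/2+O(1/r)},
\end{align*}
with an absolute constant in the exponent. Since $\delta_r<\frac12$, we also obtain a polynomial improvement upon the random hypergraph for each individual $r\ge5$. As the bound is uniform in $p$, the improvement persists at polynomially small densities.

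\begin{corollary}
\label{cor:fail}
Fix $r\ge5$ and $\eps>0$. If $n^{-1+2\delta_r+2\eps}\le p\le\frac12$ and $d=p\binom{n-1}{r-1}$, then $f_r(n,p)\le n^{-\eps+o(1)}\sqrt d\,n$.
\end{corollary}

Thus Theorem~\ref{thm:sparse} does not extend to dense $r$-graphs for any $r\ge5$. Unlike the counterexamples for graphs, ours need no algebraic structure and exist for every number of edges.

The idea is as follows. We begin with a signing of the $r$-sets whose sum over any vertex subset behaves like a product of three factors. The outer two are random forms of degree close to $r/2$, and the middle one is a small power of a linear form. If the middle factor is of moderate size, then the product is bounded by the squares of the outer ones, with very small coefficients. If it is large, then a high power of the linear form takes over, since a random form cannot exceed its typical size by much more than $\sqrt n$. So the whole sum is dominated by a nonnegative penalty, whose coefficients are small enough to be subtracted from the edge probabilities at little cost.

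\subsection{Further related work}

Bollob\'as and Scott~\cite{BoSc06} proved that $\disc^+(H)\disc^-(H)=\Omega_r(p(1-p)n^{r+1})$ whenever $p(1-p)\ge1/n$. Our examples must therefore have large negative discrepancy. For graphs of fixed density less than $\frac12$, Janzer, Tomon and Yip~\cite{JTY} recently proved the lower bound $\Omega(n^{4/3})$, which is attained at suitable densities.

When $r$ is even and $p=\frac12$, the complete bipartite graph has a direct generalisation: halve the vertex set, and take the $r$-sets that meet the first half in an odd number of vertices. This shows that $f_r(n,\frac12)=\Theta_r(n^{r/2})$ for even $r$, as we check in Section~\ref{sec:lower}. We claim no novelty for this example. It illustrates the principle that a negative even power suppresses positive discrepancy, on which our penalty is also based.

\paragraph{Notation.}
Throughout, $r$ is fixed, $n$ is large and $V=\{1,\dots,n\}$. We write $\Ot(x)$ for a quantity of absolute value at most $(\ln n)^Cx$, where $C$ depends only on $r$. A {\em weight} on $m$-sets is a real function $w$ on $\binom Vm$, and for $U\subseteq V$ we set $w[U]=\sum_{e\in\binom Um}w(e)$. The letter $t$ stands for $|U|$ whenever a set $U$ is under discussion.

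\paragraph{Structure of the paper.}
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:main}\ref{main,a} and the parity example. In Section~\ref{sec:signings} we bound the sums of random signings, and in Section~\ref{sec:penalty} we construct the penalty. We turn these into a hypergraph in Section~\ref{sec:construction}, where we prove Theorem~\ref{thm:main}\ref{main,b}. Section~\ref{sec:conclusion} lists some remaining questions.

\section{A lower bound using hypercontractivity}
\label{sec:lower}

We use the following inequality of Bonami; see~\cite[Ch.~9]{ODo14}.

\begin{lemma}[Bonami]
\label{lem:Bonami}
If $F$ is a polynomial of degree at most $r$ in independent uniform signs, then $\E F^4\le9^r(\E F^2)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main,a}]
We may assume $0<p<1$. Given $H$, let $w(e)=1-p$ if $e$ is an edge and $w(e)=-p$ otherwise. Let $y_1,\dots,y_n$ be independent uniform signs, let $U=\{v:y_v=1\}$, and put
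\begin{align*}
F=w[U]=\sum_e w(e)\prod_{v\in e}\frac{1+y_v}2.
\end{align*}
Then $\E F=2^{-r}w[V]=0$. The terms of degree $r$ alone show that $\E F^2\ge4^{-r}p(1-p)\binom nr$. By H\"older's inequality and Lemma~\ref{lem:Bonami},
\begin{align*}
\E|F|\ge\frac{(\E F^2)^{3/2}}{(\E F^4)^{1/2}}\ge3^{-r}(\E F^2)^{1/2}.
\end{align*}
Finally, $\disc^+(H)\ge\E\max\{F,0\}=\frac12\E|F|$.
\end{proof}

The next fact explains the parity example, and we need it again in Section~\ref{sec:penalty}. Write $s_m$ for the elementary symmetric polynomial of degree $m$.

\begin{lemma}
\label{lem:Newton}
For each $j\ge1$ there is a constant $C_j$ such that, if $y$ is a real vector with $S=\sum_iy_i$ and $Q=\sum_iy_i^2$, then
\begin{align*}
\frac{S^{2j}}{2(2j)!}-C_jQ^j\le s_{2j}(y)\le C_j(S^{2j}+Q^j).
\end{align*}
\end{lemma}

\begin{proof}
By Newton's identities, $s_{2j}(y)-S^{2j}/(2j)!$ is a fixed linear combination of products of power sums. Each product has total degree $2j$ and contains at most $2j-2$ factors equal to $S$. Since $|\sum_iy_i^m|\le Q^{m/2}$ for $m\ge2$, each product is bounded in absolute value by $|S|^mQ^{j-m/2}$ for some $m\le2j-2$. By Young's inequality, this is at most $\eps S^{2j}+O_{j,\eps}(Q^j)$ for any $\eps>0$.
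\end{proof}

Now let $r$ be even, take $\sigma:V\to\{\pm1\}$ with $|\sum_v\sigma(v)|\le1$, and let the edges be the $r$-sets on which the product of $\sigma$ is $-1$. Then $e(U)-\frac12\binom tr=-\frac12s_r(\sigma|_U)$. By Lemma~\ref{lem:Newton}, this is at most $O(n^{r/2})$ for all $U$, and it is $O(n^{r/2})$ in absolute value for $U=V$. Adding or deleting $O(n^{r/2})$ edges makes the density exactly $\frac12$, so $f_r(n,\frac12)=O(n^{r/2})$.

\section{Ordered sums and random signings}
\label{sec:signings}

Let $L=\lceil\log_2n\rceil$, and let $\mathcal D$ be the family of dyadic subintervals of $\{1,\dots,2^L\}$. It consists of $L+1$ levels, each of which is a partition. We extend vectors $x\in\mathbb R^V$ by zeros, and define
\begin{align*}
\|x\|^2=\sum_{I\in\mathcal D}\Bigl(\sum_{u\in I}x(u)\Bigr)^2=\sum_{u,v}\kappa(u,v)x(u)x(v),
\end{align*}
where $\kappa(u,v)\le L+1$ is the number of members of $\mathcal D$ containing both $u$ and $v$. This norm allows us to treat a sum over increasing tuples as if it were a product. The proof is the dyadic splitting familiar from the Rademacher--Menshov inequality.

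\begin{lemma}
\label{lem:ordered}
If $1\le m\le r$ and $x_1,\dots,x_m\in\mathbb R^V$, then
\begin{align*}
\sum_{u_1<\dots<u_m}x_1(u_1)\cdots x_m(u_m)=\Ot(\|x_1\|\cdots\|x_m\|).
\end{align*}
\end{lemma}

\begin{proof}
For $1\le a\le b\le m$ and $I\in\mathcal D$, let $S_{a,b}(I)$ be the sum of $x_a(u_a)\cdots x_b(u_b)$ over all $u_a<\dots<u_b$ in $I$. Put $N_{a,b}^2=\sum_{I\in\mathcal D}S_{a,b}(I)^2$, so that $N_{a,a}=\|x_a\|$.

Suppose $a<b$. An increasing tuple lies in a unique smallest $J\in\mathcal D$, and is split at a unique position between the left and right halves $J^-$ and $J^+$. Hence
\begin{align*}
S_{a,b}(I)=\sum_{J\subseteq I,\,|J|\ge2}\ \sum_{c=a}^{b-1}S_{a,c}(J^-)S_{c+1,b}(J^+).
\end{align*}
The intervals in one level are disjoint. So, by the Cauchy--Schwarz inequality, the sum of $|S_{a,b}(I)|$ over one level is at most $\sum_cN_{a,c}N_{c+1,b}$. It follows that
\begin{align*}
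N_{a,b}\le\sqrt{L+1}\sum_{c=a}^{b-1}N_{a,c}N_{c+1,b}.
\end{align*}
Induction on $b-a$ gives $N_{1,m}=\Ot(\|x_1\|\cdots\|x_m\|)$, and the sum in the statement is at most $N_{1,m}$ in absolute value.
\end{proof}

We also require a standard tail bound for quadratic forms (cf.~\cite{HKZ12}), whose short proof we recall.

\begin{lemma}
\label{lem:tail}
Let $R$ be a positive semidefinite matrix with all eigenvalues at most $\mu$, where $\mu>0$, and let $\xi$ be a vector of independent uniform signs. Then, for $y>0$,
\begin{align*}
\Prob(\xi^{T}R\xi\ge2\tr R+4\mu y)\le e^{-y}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\lambda=1/(4\mu)$, let $g$ be an independent standard Gaussian vector, and let $\mu_i$ be the eigenvalues of $R$. Using $\cosh x\le e^{x^2/2}$, and then $(1-x)^{-1/2}\le e^x$ for $0\le x\le\frac12$, we have
\begin{align*}
\E e^{\lambda\xi^TR\xi}=\E e^{\sqrt{2\lambda}\,g^TR^{1/2}\xi}\le\E e^{\lambda g^TRg}=\prod_i(1-2\lambda\mu_i)^{-1/2}\le e^{2\lambda\tr R}.
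\end{align*}
Now apply Markov's inequality.
\end{proof}

A {\em signing of order $j$}, where $1\le j\le r$, is a map $A:\binom Vj\to\{\pm1\}$ together with an {\em anchor} $f\mapsto f^*$. The anchor is either the map $f\mapsto\max f$ or the map $f\mapsto\min f$. For $S\subseteq U\subseteq V$, define $A_{U,S}\in\mathbb R^V$ by
\begin{align*}
A_{U,S}(u)=\sum_{S\subseteq f\subseteq U,\ f^*=u}A(f),
\end{align*}
and write $A_U=A_{U,\emptyset}$. For $0\le i\le j$, put
\begin{align}
\label{eqn:D}
D_i(U)=\sum_{S\in\binom Ui}\|A_{U,S}\|^2=\sum_{f,h\in\binom Uj}\binom{|f\cap h|}i\kappa(f^*,h^*)A(f)A(h).
\end{align}
In particular, $D_0(U)=\|A_U\|^2$. Set $K=(\ln n)^3$. We call $A$ {\em tame} if, for all $U\subseteq V$ and all $1\le i\le j$,
\begin{align*}
\|A_U\|^2\le Kt^{j+1},\qquad D_i(U)\le Kt^j,\qquad \|A_V\|^2\le Kn^j.
\end{align*}

\begin{lemma}
\label{lem:tame}
With either anchor, a uniformly random signing of order $j$ is tame with probability at least $1-n^{-r-1}$.
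\end{lemma}

\begin{proof}
Fix $0\le i\le j$ and a set $U$ with $t\ge j$; for smaller $U$ all the sums vanish. By~\eqref{eqn:D}, $D_i(U)$ is a positive semidefinite quadratic form in the signs, and its matrix has nonnegative entries. The trace of this matrix is at most $2^j(L+1)t^j$. Its row sums, and hence its eigenvalues, are at most $2^j(L+1)t^{j-i}$, because $f$ has at most $2^j$ subsets of size $i$ and each lies in at most $t^{j-i}$ sets $h$.

Apply Lemma~\ref{lem:tail} with $y=(t+r+3)\ln n$. Except with probability $n^{-t-r-3}$, we get
\begin{align*}
D_i(U)\le2^j(L+1)\left(2t^j+4t^{j-i}(t+r+3)\ln n\right).
\end{align*}
For large $n$, this is at most $Kt^{j+1}$ if $i=0$ and at most $Kt^j$ if $i\ge1$. Taking instead $U=V$, $i=0$ and $y=(r+3)\ln n$ gives $\|A_V\|^2\le Kn^j$, except with probability $n^{-r-3}$. There are at most $n^t$ sets of size $t$, so the total probability of failure is at most $(r+2)n^{-r-2}\le n^{-r-1}$.
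\end{proof}

\section{A penalty argument}
\label{sec:penalty}

The quantities $\|A_U\|^2$ are not of the form $w[U]$ for a weight on $2j$-sets, since they include terms with repeated vertices. We first show that this defect is of little consequence.

\begin{lemma}
\label{lem:squares}
Let $1\le j\le r/2$.
\begin{enumerate}
\item\label{squares,a} If $A$ is a tame signing of order $j$, then there is a weight $P_A$ on $2j$-sets, with all values $\Ot(1)$, such that for every $U$,
\begin{align*}
P_A[U]=\|A_U\|^2+\Ot(t^j).
\end{align*}
\item\label{squares,b} If $\sigma$ is a signing of order $1$, then there is a weight $P'_\sigma$ on $2j$-sets, with all values $\Ot(1)$, such that for every $U$,
\begin{align*}
\|\sigma_U\|^{2j}-\Ot(t^j)\le P'_\sigma[U]\le\Ot(\|\sigma_U\|^{2j}+t^j).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{squares,a}, let $P_A(b)$ be the sum of $\kappa(f^*,h^*)A(f)A(h)$ over all ordered partitions $(f,h)$ of the $2j$-set $b$ into two $j$-sets. Then $|P_A(b)|\le4^j(L+1)$. The sum $\sum_i(-1)^i\binom{|f\cap h|}i$ equals $1$ if $f$ and $h$ are disjoint and $0$ otherwise. So~\eqref{eqn:D} gives $P_A[U]=\sum_{i=0}^j(-1)^iD_i(U)$, and the claim follows by tameness.

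For~\ref{squares,b}, take independent standard Gaussian variables $g_I$ for $I\in\mathcal D$, and let $y_v=\sigma(v)\sum_{I\ni v}g_I$. Each $y_v$ is a centred Gaussian of variance $L+1$. Define
\begin{align*}
P'_\sigma(b)=2(2j)!\,\E\prod_{v\in b}y_v,
\end{align*}
which is $\Ot(1)$ by H\"older's inequality. Then $P'_\sigma[U]=2(2j)!\,\E s_{2j}(y|_U)$. The sum $S=\sum_{v\in U}y_v$ is a centred Gaussian of variance $\|\sigma_U\|^2$, so $\E S^{2j}=(2j-1)!!\,\|\sigma_U\|^{2j}$. Moreover, $Q=\sum_{v\in U}y_v^2$ satisfies $\E Q^j\le t^{j-1}\sum_{v\in U}\E y_v^{2j}=\Ot(t^j)$. Now take expectations in Lemma~\ref{lem:Newton}.
\end{proof}

Fix positive integers $j,s,\ell$ with $j+s+\ell=r$ and $j,\ell\le r/2$. We say that a triple $(\alpha,\beta,M)$, with $0<\alpha,\beta\le1$ and $M\ge n$, is {\em admissible} if
\begin{align}
\label{eqn:admissible}
(XYZ^s)^{1/2}\le\alpha t^{r-2j}(X+Z^j)+\beta t^{r-2\ell}Y+M
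\end{align}
for all reals $t\ge1$ and $X,Y,Z\ge0$ with $X\le t^{j+1}$ and $Y\le t^{\ell+1}$. Given such a triple, write
\begin{align*}
\Delta=M+\alpha n^{r-j}+\beta n^{r-\ell}.
\end{align*}

Let $A$ be a signing of order $j$ anchored at the maximum, $\sigma$ a signing of order $1$, and $B$ a signing of order $\ell$ anchored at the minimum. Their {\em product} is the weight $\tau$ whose value on $e=\{v_1<\dots<v_r\}$ is
\begin{align*}
\tau(e)=A(\{v_1,\dots,v_j\})\,\sigma(v_{j+1})\cdots\sigma(v_{j+s})\,B(\{v_{j+s+1},\dots,v_r\}).
\end{align*}
The next lemma is the main step. Although $\tau$ takes the values $\pm1$, its sums are dominated by those of a weight with much smaller values.

\begin{lemma}
\label{lem:penalty}
Suppose that $(\alpha,\beta,M)$ is admissible, and let $\tau$ be the product of tame signings $A$, $\sigma$, $B$. Then there is a weight $\pi$ on $r$-sets, with all values $\Ot(\alpha+\beta)$, such that $\pi[V]=\Ot(\Delta)$ and
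\begin{align*}
|\tau[U]|\le\pi[U]+\Ot(\Delta)\qquad\text{for all }U\subseteq V.
\end{align*}
\end{lemma}

\begin{proof}
If $t<r$, then every weight on $r$-sets sums to zero over $U$, so assume $t\ge r$. Put $X=\|A_U\|^2$, $Y=\|B_U\|^2$ and $Z=\|\sigma_U\|^2$. Grouping the $r$-sets according to $v_j,\dots,v_{j+s+1}$, we find
\begin{align*}
\tau[U]=\sum_{u_0<\dots<u_{s+1}}A_U(u_0)\,\sigma_U(u_1)\cdots\sigma_U(u_s)\,B_U(u_{s+1}).
\end{align*}
Hence $\tau[U]=\Ot((XYZ^s)^{1/2})$ by Lemma~\ref{lem:ordered}. By tameness, we may apply~\eqref{eqn:admissible} to $X/K$, $Y/K$ and $Z$. It follows that there is a positive $K'=\Ot(1)$, independent of $U$, with
\begin{align}
\label{eqn:tau}
|\tau[U]|\le K'\left(\alpha t^{r-2j}(X+Z^j)+\beta t^{r-2\ell}Y+M\right).
\end{align}

Given a weight $P$ on $m$-sets, where $m\le r$, define a weight on $r$-sets by $P^\uparrow(e)=P[e]$. Then
\begin{align*}
P^\uparrow[U]=\binom{t-m}{r-m}P[U]\qquad\text{and}\qquad r^{-r}t^{r-m}\le\binom{t-m}{r-m}\le t^{r-m}.
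\end{align*}
Take $P_A$ and $P'_\sigma$ on $2j$-sets and $P_B$ on $2\ell$-sets from Lemma~\ref{lem:squares}. Since $X+Z^j\ge0$, we have
\begin{align*}
t^{r-2j}(X+Z^j)\le r^r\binom{t-2j}{r-2j}(X+Z^j)\le r^r(P_A+P'_\sigma)^\uparrow[U]+\Ot(n^{r-j}).
\end{align*}
In the same way, $t^{r-2\ell}Y\le r^rP_B^\uparrow[U]+\Ot(n^{r-\ell})$. By~\eqref{eqn:tau}, the weight
\begin{align*}
\pi=r^rK'\left(\alpha(P_A+P'_\sigma)^\uparrow+\beta P_B^\uparrow\right)
\end{align*}
satisfies the required inequality, and its values are $\Ot(\alpha+\beta)$.

Lastly, tameness gives $\|A_V\|^2\le Kn^j$, $\|\sigma_V\|^2\le Kn$ and $\|B_V\|^2\le Kn^\ell$. So Lemma~\ref{lem:squares} shows that $P_A[V]$ and $P'_\sigma[V]$ are $\Ot(n^j)$ and that $P_B[V]=\Ot(n^\ell)$. Therefore $\pi[V]=\Ot(\Delta)$.
\end{proof}

\section{A weighted random hypergraph construction}
\label{sec:construction}

For $p=\frac12$, we could now make $e$ an edge with probability close to $1$ or to $0$ according to the sign of $\tau(e)$, and then lower this probability by $\pi(e)$. To reach other densities, we use labels from a larger group in place of signs.

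\begin{proposition}
\label{prop:reduction}
If $(\alpha,\beta,M)$ is admissible, then, uniformly in $p$,
\begin{align*}
f_r(n,p)=\Ot\left(\Delta+(\alpha+\beta)^{1/2}n^{(r+1)/2}\right).
\end{align*}
\end{proposition}

\begin{proof}
Let $k=\lceil r\log_2n\rceil$ and $\Gamma=\mathbb F_2^k$. Choose independent uniformly random maps
\begin{align*}
a:\binom Vj\to\Gamma,\qquad z:V\to\Gamma,\qquad b:\binom V\ell\to\Gamma.
\end{align*}
For a nontrivial character $\chi:\Gamma\to\{\pm1\}$, each of $\chi\circ a$, $\chi\circ z$ and $\chi\circ b$ is a uniformly random signing. We anchor the first at the maximum and the last at the minimum. Since $3\cdot2^kn^{-r-1}<1$, Lemma~\ref{lem:tame} allows us to fix $a$, $z$, $b$ so that all these signings are tame. For $e=\{v_1<\dots<v_r\}$, put
\begin{align*}
\phi(e)=a(\{v_1,\dots,v_j\})+z(v_{j+1})+\dots+z(v_{j+s})+b(\{v_{j+s+1},\dots,v_r\}).
\end{align*}
Then $\tau_\chi=\chi\circ\phi$ is a product of tame signings. Let $\pi_\chi$ be the weight given by Lemma~\ref{lem:penalty}, and choose a positive $\eta=\Ot(\alpha+\beta)$ such that $k|\pi_\chi(e)|\le\eta$ for all $\chi$ and $e$.

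Our first aim is to find probabilities $q(e)\in[0,1]$ for the $r$-sets such that
\begin{align}
q(e)(1-q(e))&\le2\eta&&\text{for all }e,\label{eqn:variance}\\
q[U]-p\binom tr&\le\Ot(\Delta)&&\text{for all }U,\label{eqn:mean}\\
q[V]-p\binom nr&=\Ot(\Delta).\label{eqn:total}
\end{align}
If $p(1-p)\le2\eta$, then the constant choice $q(e)=p$ will do. Otherwise $\eta<\frac18$ and $\eta<p<1-\eta$. In this case let
\begin{align*}
\omega=\left\lfloor2^k\frac{p-\eta}{1-2\eta}\right\rfloor,
\end{align*}
so that $0\le\omega<2^k$, and let $\Omega$ consist of the first $\omega$ elements of $\Gamma$ in lexicographic order. By the binary expansion of $\omega$, the set $\Omega$ is a disjoint union of at most $k$ cosets of subgroups. The Fourier coefficients of the indicator of a coset have absolute values summing to $1$. Hence
\begin{align*}
1_\Omega=\frac\omega{2^k}+\sum_{\chi\ne1}c_\chi\chi,\qquad\text{where }\sum_{\chi\ne1}|c_\chi|\le k.
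\end{align*}
Define
\begin{align*}
q(e)=\eta+(1-2\eta)1_\Omega(\phi(e))-\sum_{\chi\ne1}|c_\chi|\pi_\chi(e).
\end{align*}
The last sum is at most $\eta$ in absolute value. So $q(e)$ lies in $[0,2\eta]\cup[1-2\eta,1]$, which gives~\eqref{eqn:variance}. Also, $\eta+(1-2\eta)\omega/2^k$ differs from $p$ by at most $2^{-k}\le n^{-r}$, and therefore
\begin{align*}
q[U]-p\binom tr=\sum_{\chi\ne1}\Bigl((1-2\eta)c_\chi\tau_\chi[U]-|c_\chi|\pi_\chi[U]\Bigr)+O(1).
\end{align*}
By Lemma~\ref{lem:penalty}, the summand for $\chi$ is at most $|c_\chi|\cdot\Ot(\Delta)$, and~\eqref{eqn:mean} follows. The same lemma shows that both $\pi_\chi[V]$ and $\tau_\chi[V]$ are $\Ot(\Delta)$, which gives~\eqref{eqn:total}.

Now form an $r$-graph by including each $r$-set $e$ independently with probability $q(e)$. By~\eqref{eqn:variance}, each $e(U)$ has variance at most $2\eta n^r$. With $y=10(\eta^{1/2}n^{(r+1)/2}+n)$, Bernstein's inequality gives
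\begin{align*}
\Prob(|e(U)-q[U]|\ge y)\le2\exp\left(-\frac{y^2}{4\eta n^r+2y/3}\right)\le2e^{-7n}.
\end{align*}
So there is an outcome with $|e(U)-q[U]|<y$ for all $2^n$ sets $U$. By~\eqref{eqn:total}, we can make its number of edges exactly $p\binom nr$ by adding or deleting $\Ot(\Delta+y)$ edges. By~\eqref{eqn:mean}, the resulting $r$-graph has positive discrepancy $\Ot(\Delta+y)$. As $\Delta\ge M\ge n$, this is the stated bound.
\end{proof}

It remains to choose the parameters. For all but one value of $r$, we give the two outer factors the same degree.

\begin{lemma}
\label{lem:parameters}
Let $r=2j+s$, where $j\ge2$ and $s\in\{1,2,3\}$, and put
\begin{align*}
\delta=\frac{2rs}{(r-s)(r+s+2)}.
\end{align*}
Then, with $\ell=j$, the triple given by $\alpha=\beta=n^{\delta-s/2}$ and $M=n^{r/2+\delta}$ is admissible, and $\Delta=3M$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\theta=\frac s{2j},\qquad\mu=\frac{j+1-s\theta}{j+s+1},\qquad\nu=\theta+\mu=\frac{(j+1)(1+\theta)}{j+s+1}.
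\end{align*}
We have $0\le\mu\le1$, since $s\theta\le9/4<j+1$. We have $\nu<1$, since $j\ge2$ implies $(j+1)\theta<s$. Direct calculation also gives
\begin{align*}
(j+1)(1-\mu)=s\nu\qquad\text{and}\qquad(j+s)\nu=\frac r2+\delta.
\end{align*}

Let $t,X,Y,Z$ be as in~\eqref{eqn:admissible}, and put $W=t^s(X+Y+Z^j)$. Then $Z^{s/2}\le(W/t^s)^\theta$, while $(XY)^{1/2}$ is at most both $W/t^s$ and $t^{j+1}$. Hence
\begin{align*}
(XYZ^s)^{1/2}\le(W/t^s)^{\theta+\mu}\,t^{(j+1)(1-\mu)}=W^\nu.
\end{align*}
Put $N=n^{j+s}$, so that $M=N^\nu$ and $\alpha=N^{\nu-1}\le1$. If $W\ge N$ then $W^\nu\le\alpha W$, and otherwise $W^\nu\le M$. This proves~\eqref{eqn:admissible}. Finally, $\alpha n^{r-j}=\alpha N=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main,b}]
In the setting of Lemma~\ref{lem:parameters}, Proposition~\ref{prop:reduction} gives $f_r(n,p)=\Ot(n^{r/2+\gamma})$, where
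\begin{align*}
\gamma=\max\left\{\delta,\ \frac\delta2+\frac{2-s}4\right\}\qquad\text{and}\qquad\delta=\frac{2s}{r+2-s(s+2)/r}.
\end{align*}
For fixed $s$, the value of $\delta$ decreases with $r$. We choose $s$ as follows.
\begin{itemize}
\item If $r\ge8$ is even, take $s=2$. Then $\gamma=\delta\le\min\{4/9,4/r\}$.
\item If $r\ge15$ is odd, take $s=3$. Then $\gamma=\delta<6/r<4/9$.
\item If $5\le r\le13$ is odd, take $s=1$. Then $\delta\le5/16$, and therefore $\gamma\le13/32<4/9<6/r$.
\end{itemize}
In each case $\gamma\le\delta_r$.

This leaves $r=6$, for which we take $(j,s,\ell)=(2,1,3)$ and
\begin{align*}
\alpha=n^{-5/9},\qquad\beta=n^{-1/9},\qquad M=\alpha^{-6}\beta^{-1}=n^{31/9}.
\end{align*}
Let $t,X,Y,Z$ be as in~\eqref{eqn:admissible}, and put $W=t^2(X+Z^2)$. Then $(XZ)^{1/2}\le(W/t^2)^{3/4}$. Since $Y\le t^4$, we also have $Y^{1/2}\le t^{3/2}Y^{1/8}$. Thus
\begin{align*}
(XYZ)^{1/2}\le W^{3/4}Y^{1/8}=(\alpha W)^{3/4}(\beta Y)^{1/8}M^{1/8}\le\alpha W+\beta Y+M,
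\end{align*}
and the triple is admissible. Each of $\alpha n^4$, $\beta n^3$ and $(\alpha+\beta)^{1/2}n^{7/2}$ is $O(n^{31/9})$. So Proposition~\ref{prop:reduction} gives $f_6(n,p)=\Ot(n^{3+4/9})$, as required.
\end{proof}

Corollary~\ref{cor:fail} follows at once, since its hypothesis implies $\sqrt d\,n=\Omega(n^{r/2+\delta_r+\eps})$.

\section{Concluding remarks and open problems}
\label{sec:conclusion}

Theorem~\ref{thm:main} shows that, for dense hypergraphs of large uniformity, the unavoidable surplus is barely larger than the typical deviation on a random vertex subset. It determines the exponent only up to $O(1/r)$, and it gives no new upper bound for $r=3$ or $r=4$. The restriction on $r$ comes from the condition $j\ge2$ in Lemma~\ref{lem:parameters}: the exponent $\nu$ is less than $1$ only when the outer factors are at least quadratic.

The following questions remain.
\begin{itemize}
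\item
Is $f_r(n,p)=\Omega(n^{(r+1)/2})$ for $r\in\{3,4\}$ and fixed $0<p<\frac12$?
\item
For odd $r\ge5$, is there a constant $c_r>0$ such that $f_r(n,\frac12)\ge n^{r/2+c_r}$ for large $n$? If so, our bound forces $c_r\le6/r$, and it would be interesting to know whether $1/r$ is the right order.
\item
At what average degree does the bound $\disc^+(H)=\Omega_r(\sqrt d\,n)$ first fail? For $r\ge5$, Theorem~\ref{thm:sparse} and Corollary~\ref{cor:fail} place this point between $n^{2/3}$ and $n^{r-2+2\delta_r+o(1)}$.
\end{itemize}

\end{document}
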